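\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathrm d}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\interior}{int}

\title{Fast growth of periodic orbits and translated points for smooth contactomorphisms of every closed contact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

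\begin{abstract}
On every closed contact manifold of dimension at least three, we construct a $C^1$-open set of contactomorphisms in which arbitrarily fast growth of periodic orbits and of translated points is $C^r$-generic for every $1\le r\le\infty$. One residual set serves all contact forms. The open set is $C^0$-dense and accumulates on the identity in the $C^\infty$ topology. In dimension three it accumulates on every time-$t$ map of every Reeb flow. This extends theorems of Gong and Hu, which concern the $C^1$ topology and manifolds carrying special Anosov Reeb flows. The proof renormalizes a contactomorphism near a Reeb horseshoe to a skew product of circle maps, and shows that the rotation numbers of its periodic fibers cannot all be locked.
\end{abstract}
\tableofcontents

\section{Introduction}

Artin and Mazur \cite{AM} showed that a dense set of smooth maps has at most exponentially many isolated points of period $n$. Arnold asked whether generic infinitely smooth maps can nevertheless exceed any prescribed sequence along a subsequence of periods \cite[Problem 1989-2]{Ar}. The question can be posed in any group of structure-preserving diffeomorphisms, and the answer may depend on both the structure and the topology.

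For contactomorphisms there is a second natural count, that of Sandon's translated points \cite{Sa}. Gong and Hu \cite{GH} recently proved that both counts grow arbitrarily fast for generic maps in an open set. Their results are restricted to the $C^1$ topology, to manifolds with an Anosov Reeb flow whose strong foliations are smooth, and, for translated points, to a specially chosen contact form.

We remove all three restrictions. In particular, Arnold's question has a positive answer for $C^\infty$ contactomorphisms of every closed contact manifold of dimension at least three.

\medskip\noindent\textbf{Fast growth of periodic orbits and the rotation number mechanism}

Throughout, $(M^{2d+1},\xi)$ is a closed cooriented contact manifold with $d\ge1$. Let $\Cont^\infty(M,\xi)$ be the group of smooth coorientation-preserving contactomorphisms. For finite $r\ge1$, let $\Cont^r(M,\xi)$ be its closure in $\Diff^r(M)$. By \cite[Proposition 3.6]{GH}, $\Cont^1(M,\xi)$ consists of all coorientation-preserving $C^1$ contactomorphisms, so it is the space used there. Denote by $O_n(f)$ the number of periodic orbits of least period $n$.

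Among general diffeomorphisms, locally generic fast growth was found by Kaloshin \cite{Kal} for $2\le r<\infty$, by Bonatti, D\'iaz and Fisher \cite{BDF} for $r=1$, and by Berger \cite{Be} for $r=\infty$ in dimension at least three. Asaoka \cite{As} treated area-preserving surface maps. These theorems give no information on the nowhere dense subgroup of contactomorphisms. Moreover, the examples of Asaoka, Shinohara and Turaev \cite{AST} show that a mechanism producing fast growth in the $C^1$ topology can fail in higher regularity.

\begin{theorem}\label{thm:periodic}
There is a nonempty $C^1$-open set $\U\subset\Cont^1(M,\xi)$ with the following property. For every $1\le r\le\infty$ and every sequence $(a_n)$ of positive numbers, there is a $C^r$-residual subset of $\U^r:=\U\cap\Cont^r(M,\xi)$ on which
\[
\limsup_{n\to\infty}\frac{O_n(f)}{a_n}=\infty .
\]
This remains true if one counts only hyperbolic orbits of unstable index $d$, or only those of index $d+1$.
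\end{theorem}

The case $r=1$ contains \cite[Theorems 1.1 and 6.3]{GH}. The condition $d\ge1$ is necessary, since Morse--Smale maps are open and dense among circle diffeomorphisms. The next result locates the set $\U$.

\begin{theorem}\label{thm:location}
The set $\U$ can be chosen so that the $C^\infty$-closure of $\U^\infty$ contains:
\begin{enumerate}[(a)]
\item every time-$t$ map of a contact flow that has a hyperbolic closed orbit with a transverse homoclinic orbit, both transverse to $\xi$; this includes all Anosov Reeb flows;
\item every $f\in\Cont^\infty(M,\xi)$ with an iterate equal to the identity on a nonempty open set, and in particular the identity;
\item if $\dim M=3$, every time-$t$ map of every Reeb flow of $\xi$.
\end{enumerate}
Moreover, $\U^\infty$ is $C^0$-dense in $\Cont^\infty(M,\xi)$ and meets each of its connected components.
\end{theorem}

The proof in \cite{GH} starts from Chaidez's contact blender \cite{Ch} and uses perturbations that are small only in $C^1$. We follow instead the strategy of Berger \cite{Be}, which is related to Asaoka's use of KAM circles. One finds a normally hyperbolic circle with Diophantine rotation number, linearizes it by the Herman--Yoccoz theorem, and perturbs it to a circle of periodic points. The task is to show that such circles occur densely in an open set of contactomorphisms.

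Two constructions accomplish this. First, we pass to the quotient of a flow box by $f$, as in the renormalization of circle maps. Near a Reeb horseshoe, this turns $f$ into a skew product of circle maps over a shift. Second, we prove a $C^1$-robust drift estimate for such skew products. Any positive push along the fibers accumulates linearly along a suitable itinerary, and so changes the rotation number of some periodic fiber. Choosing an expanding branch at each step is an idea from blenders \cite{BD} and from the skew products of Gorodetski and Ilyashenko \cite{GI}. Here it is applied to arcs of every length, including arcs that wind around the fiber many times.

\medskip\noindent\textbf{Translated points for all contact forms}

Let $\alpha$ be a smooth contact form for $\xi$, with Reeb field $R_\alpha$ and Reeb flow $R^\alpha_s$, and write $f^*\alpha=\kappa_f\alpha$. A \emph{translated pair} of $f^n$ is a solution $(x,s)$ of
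\begin{equation}\label{eq:TP}
f^n(x)=R^\alpha_s(x),\qquad \kappa_{f^n}(x)=1 .
\end{equation}
Let $N_n(f;\alpha,s_*)$ be the number of points $x$ that occur in such a pair with $|s|<s_*$.

\begin{theorem}\label{thm:translated}
For every $1\le r\le\infty$ and all sequences $(a_n)$, $(s_n)$ of positive numbers, there is a $C^r$-residual subset of $\U^r$ whose elements satisfy
\[
\limsup_{n\to\infty}\frac{N_n(f;\alpha,s_n)}{a_n}=\infty
\qquad\text{for every smooth contact form $\alpha$ defining $\xi$.}
\]
\end{theorem}

Taking $s_n\to0$ covers all fixed shift windows at once. The number of pairs is at least $N_n$, so the theorem contains \cite[Theorems 1.2 and 7.1]{GH}. We take from \cite[Section 7]{GH} the idea of producing translated points from double zeros of a center vector field and preserving them by degree theory.

\medskip\noindent\textbf{Short bars of generic smooth maps}

A pair \eqref{eq:TP} is \emph{nondegenerate} if $(x,s)\mapsto(f^n(x),R_s^\alpha(x),\log\kappa_{f^n}(x))$ is transverse there to $\Delta_M\times\{0\}$. A map is \emph{strongly translated-nondegenerate} if this holds for all pairs of all positive iterates.

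Suppose that $(M,\alpha)$ bounds a Liouville domain and that $f$ lies in the identity component $\Cont_0^\infty(M,\xi)$. Gong and Hu attach Rabinowitz Floer barcodes to the iterates of $f$, given an \emph{analytically admissible family} \cite[Definition 8.7]{GH}. Let $S^I_\eps(n)$ count the bars of the $n$th barcode that are born in $I$ and have length less than $\eps$. Their short-bar theorem requires $f$ to be smooth and nondegenerate. Their $C^1$-residual set is not shown to contain such a map. Our results provide these maps in abundance.

\begin{theorem}\label{thm:bars}
Fix a contact form $\alpha$. A residual subset of the nonempty open set $\U\cap\Cont_0^\infty(M,\xi)$ consists of strongly translated-nondegenerate maps with
\[
\limsup_{n\to\infty}\frac1n\log\max\{1,N_n(f;\alpha,1/n)\}=\infty .
\]
If $(M,\alpha)$ bounds a Liouville domain, then for each such map, each analytically admissible family, each bounded open interval $I\ni0$ and each $\eps>0$,
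\[
\limsup_{n\to\infty}\frac1n\log\max\{1,S^I_\eps(n)\}=\infty .
\]
\end{theorem}

The last assertion uses \cite[Theorem 1.4]{GH}, and analytic admissibility remains a hypothesis in it.

\medskip\noindent\textbf{Outlines}

Section~\ref{sec:prelim} states the classical results that we use, and Section~\ref{sec:lemmas} gives two local contact constructions. The drift estimate is proved in Section~\ref{sec:skew}. Section~\ref{sec:open} applies it to renormalized contactomorphisms, defines $\U$ and proves Theorem~\ref{thm:location}. Sections~\ref{sec:periodic}, \ref{sec:translated} and \ref{sec:bars} prove the three growth theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contact Hamiltonian flows}

The contact vector field of a function $H$ is defined by $\alpha(X_H)=H$ and $\iota_{X_H}\D\alpha=(R_\alpha H)\alpha-\D H$. It satisfies $\mathcal L_{X_H}\alpha=(R_\alpha H)\alpha$. For $\alpha=\D\theta-x\cdot\D y$ its equations are
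\begin{equation}\label{eq:ham}
\dot x=\partial_yH+x\,\partial_\theta H,\qquad \dot y=-\partial_xH,\qquad \dot\theta=H-x\cdot\partial_xH .
\end{equation}
Each $\Cont^r(M,\xi)$ is closed in the completely metrizable space $\Diff^r(M)$, so its open subsets are Baire spaces. Put $\T=\R/\Z$. We use two facts from \cite[Sections 2.5 and 2.6]{Ge}.
\begin{itemize}
\item \emph{Neighborhood theorem.} A smooth embedding $\T\to M$ transverse to $\xi$ extends to a contact embedding of a neighborhood of $\{0\}\times\T$ in $(\R^{2d}\times\T,\ker(\D\theta-x\cdot\D y))$.
\item \emph{Disc theorem.} Two coorientation-preserving contact embeddings of the closed standard ball into a connected contact manifold differ by a compactly supported contact isotopy.
\end{itemize}

\subsection{Horseshoes and hyperbolicity}

\begin{theorem}[Smale \cite{Sm}, Shilnikov \cite{Sh}]\label{thm:horseshoe}
Suppose a smooth flow has a hyperbolic closed orbit with a transverse homoclinic orbit. Let $\Sigma$ be a sufficiently small closed cross-section disc centered on the homoclinic orbit. There is a compact set $\Lambda\subset\interior\Sigma$ near which the first return time $\rho$ and the first return map $\sigma$ of $\Sigma$ are smooth, such that $\Lambda$ is a hyperbolic set of $\sigma$ and $\sigma|_\Lambda$ is conjugate to the full shift on four symbols.
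\end{theorem}

In Shilnikov's coding, one keeps the orbits that make $k$, $k+1$, $k+2$ or $k+3$ turns along the closed orbit between visits to $\Sigma$, where $k$ is large.

We call a compact invariant set of a contactomorphism $f$ \emph{$\xi$-hyperbolic} if $Df|_\xi$ is uniformly hyperbolic over it, with stable and unstable bundles of rank $d$. By the cone criterion \cite[Section 6.4]{KH}, such a set has a neighborhood in which every compact invariant set of every sufficiently $C^1$-close contactomorphism is again $\xi$-hyperbolic.

\subsection{Rotation numbers and Diophantine circles}

Let $G$ be an increasing homeomorphism of $\R$ commuting with $x\mapsto x+1$. Its translation number $\rot G$ depends continuously on $G$, and $|G(x)-x-\rot G|<1$ for all $x$. Diophantine numbers are dense in $\R$. The \emph{Herman--Yoccoz theorem} \cite{He,Yo} states that a $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$-conjugate to a rotation.

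\begin{definition}
A \emph{Diophantine circle} of period $q$ for $f\in\Cont^\infty(M,\xi)$ is a smooth embedded circle $\Gamma$, transverse to $\xi$, such that
\begin{itemize}
\item $f^q\Gamma=\Gamma$, and $f^i\Gamma\cap\Gamma=\varnothing$ for $0<i<q$;
\item $\Gamma$ is $\xi$-hyperbolic for $f^q$;
\item the rotation number of $f^q|_\Gamma$ is Diophantine.
\end{itemize}
We write $\mathcal D$ for the set of smooth contactomorphisms that have a Diophantine circle.
\end{definition}

\begin{lemma}\label{lem:smooth}
Let $\Gamma$ be a $C^1$ embedded circle transverse to $\xi$, invariant and $\xi$-hyperbolic for a smooth contactomorphism $f$. If $f|_\Gamma$ has irrational rotation number, then $\Gamma$ is $C^\infty$.
\end{lemma}
\begin{proof}
The map $g=f|_\Gamma$ is uniquely ergodic, so $\frac1n\log (g^n)'$ converges uniformly to a constant. The constant is zero because $(g^n)'$ has mean one. The invariant splitting $T_\Gamma M=T\Gamma\oplus\xi$ therefore makes $\Gamma$ $k$-normally hyperbolic for every $k$. A compact $k$-normally hyperbolic $C^1$ submanifold of a $C^k$ diffeomorphism is of class $C^k$ \cite[Theorem 4.1]{HPS}.
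\end{proof}

\section{Contact lemmas}\label{sec:lemmas}

\begin{lemma}[A homoclinic flow in a ball]\label{lem:ball}
Every Darboux ball contains the support of a contact vector field that has a hyperbolic closed orbit with a transverse homoclinic orbit, both transverse to $\xi$.
\end{lemma}
\begin{proof}
For small $\mu\ne0$, consider the time-periodic Hamiltonian
\[
k(u,v,\theta)=\tfrac12|v|^2-\tfrac12|u|^2+\tfrac14u_1^4-\mu u_1\cos2\pi\theta,\qquad u,v\in\R^d .
\]
It is the product of a forced Duffing oscillator with linear saddles. By Melnikov's method \cite[Section 4.5]{GuH}, its suspension $\dot u=\partial_vk$, $\dot v=-\partial_uk$, $\dot\theta=1$ has a hyperbolic closed orbit with a transverse homoclinic orbit.

The Darboux ball contains a circle transverse to $\xi$, for instance a round circle in the $(x_1,y_1)$-plane for the form $\D z+\frac12(x\cdot\D y-y\cdot\D x)$. In a standard neighborhood of this circle, put $H=1+\delta^2k(x/\delta,y/\delta,\theta)$. In the variables $u=x/\delta$ and $v=y/\delta$, equations \eqref{eq:ham} read
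\[
\dot u=\partial_vk+\delta^2u\,\partial_\theta k,\qquad \dot v=-\partial_uk,\qquad \dot\theta=1+\delta^2(k-u\cdot\partial_uk).
\]
For small $\delta$ the two orbits persist, lie in the standard neighborhood, and satisfy $H>0$. It remains to cut off $H$ away from them.
\end{proof}

\begin{lemma}[Closing a ball]\label{lem:closing}
Every $f\in\Cont^\infty(M,\xi)$ is a $C^0$-limit of smooth contactomorphisms that are contact isotopic to $f$ and have an iterate equal to the identity on a nonempty open set.
\end{lemma}
\begin{proof}
Let $x$ be a recurrent point, $B$ a small open Darboux ball around it, and $q\ge1$ the first time with $f^q(x)\in B$. Apply the disc theorem in $B$ to a tiny standard ball around $x$ and its image under $f^q$. This gives $h$, isotopic to the identity with compact support in $B$, such that $hf^q=\id$ near $x$. Since $f^i(x)\notin B$ for $0<i<q$, we have $(hf)^q=hf^q=\id$ near $x$. The $C^0$-distance from $hf$ to $f$ is at most the diameter of $B$.
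\end{proof}

\section{Rotation numbers over a horseshoe}\label{sec:skew}

\subsection{The model and its perturbations}

Fix a closed ball $\Sigma\subset\R^{2d}$, a smooth one-form $\lambda$ on it, and an open set $V$ with $\overline V\subset\interior\Sigma$. Let $\sigma$ be a smooth embedding of a neighborhood of $\overline V$ into $\interior\Sigma$, and let $\rho$ be a smooth function with $\sigma^*\lambda-\lambda=\D\rho$. On $\overline V\times\R$ put
\[
\beta=\D\theta+\lambda,\qquad F_*(z,\theta)=(\sigma(z),\theta-\rho(z)),\qquad T(z,\theta)=(z,\theta+1).
\]
Then $F_*^*\beta=\beta$.

Assume that $\Lambda\subset V$ is a hyperbolic set of $\sigma$ conjugate to the full shift on $\{0,1,2,3\}$. We identify $\omega\in\Lambda$ with its code $(\omega_i)_{i\in\Z}$, so that $(\sigma\omega)_i=\omega_{i+1}$. Choose $\nu\in(0,1)$ such that $\nu^2$ is a rate of hyperbolicity for $\Lambda$ and
\begin{equation}\label{eq:holder}
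|\omega-\omega'|\le C\nu^{2k}\qquad\text{whenever }\omega_i=\omega_i'\text{ for }|i|\le k .
\end{equation}

We first remove the dependence of $\rho$ on future symbols, by Sinai's method \cite{Si}. Let $\omega^\circ$ be obtained from $\omega$ by replacing every symbol of index $i\ge0$ by $0$, and set
\[
u(\omega)=\sum_{j\ge1}\bigl[\rho(\sigma^{-j}\omega)-\rho(\sigma^{-j}\omega^\circ)\bigr].
\]
By \eqref{eq:holder}, the $j$th term is $O(\nu^{2j})$. Splitting the sum at $j=k/2$ gives
\begin{equation}\label{eq:u}
|u(\omega)-u(\omega')|\le C\nu^{k}\qquad\text{whenever }\omega_i=\omega_i'\text{ for }|i|\le k .
\end{equation}
If $\omega$ and $\omega'$ agree at all indices $i\le0$, then $\omega^\circ=\omega'^\circ$ and $(\sigma\omega)^\circ=(\sigma\omega')^\circ$. Comparing the two series shows that
\begin{equation}\label{eq:past}
u(\sigma\omega)-u(\omega)-\rho(\omega)\quad\text{depends only on }(\omega_i)_{i\le0}.
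\end{equation}
The function $\omega\mapsto\omega_0/4-u(\omega)$ is continuous on $\Lambda$. We may therefore fix a smooth function $c$ on $\Sigma$ with
\begin{equation}\label{eq:c}
|c(\omega)+u(\omega)-\omega_0/4|\le\tfrac1{100}\qquad(\omega\in\Lambda).
\end{equation}

\begin{definition}\label{def:family}
An \emph{$(\eps,L)$-family} is a smooth family of maps $F_\tau:\overline V\times\R\to\Sigma\times\R$, for $0\le\tau\le\eps^2$, that commute with $T$ and satisfy
\begin{gather}
\|F_\tau-F_*\|_{C^1}<L\eps,\qquad \|\partial_\tau F_\tau-\partial_\theta\|_{C^0}<L\eps,\label{eq:F1}\\
\bigl\|F_\tau^*\beta-\bigl(1+\eps\cos2\pi(\theta-c(z))\bigr)\beta\bigr\|_{C^0}<L\eps^2 .\label{eq:F2}
\end{gather}
\end{definition}

These conditions involve only first derivatives. In the rest of this section $L$ is fixed and $\eps$ is small. Constants $C$, and those implicit in $O(\cdot)$, depend only on $L$ and the model.

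\subsection{Center leaves}

For $\omega\in\Lambda$, introduce coordinates $(v,\vartheta)\in\R^{2d}\times\R$ by
\[
\iota_\omega(v,\vartheta)=(\omega+v,\ \vartheta-\lambda_\omega(v)).
\]
They satisfy $\iota_\omega^*\beta=\D\vartheta+O(|v|)\,\D v$. The next lemma is a quantitative form of the persistence of normally hyperbolic laminations \cite{HPS}. We prove it because we need the estimates.

\begin{lemma}\label{lem:leaves}
For an $(\eps,L)$-family there are $1$-periodic $C^1$ functions $\gamma_{\omega,\tau}:\R\to\R^{2d}$, of $C^1$ norm $O(\eps)$, such that $F_\tau$ maps the leaf
\[
\ell_{\omega,\tau}=\{\iota_\omega(\gamma_{\omega,\tau}(\vartheta),\vartheta):\vartheta\in\R\}
\]
onto $\ell_{\sigma\omega,\tau}$. In the coordinate $\vartheta$, the induced maps $g_{\omega,\tau}:\R\to\R$ commute with the unit translation and satisfy:
\begin{enumerate}[(i)]
\item $g_{\omega,\tau}(\vartheta)=\vartheta-\rho(\omega)+O(\eps)$ and $g_{\omega,\tau}'(\vartheta)=1+\eps\cos2\pi(\vartheta-c(\omega))+O(\eps^2)$;
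\item $g_{\omega,\tau}-g_{\omega,\tau'}=(1+O(\eps))(\tau-\tau')$;
\item $g_{\omega,\tau}-g_{\omega',\tau}=O(\nu^k)$ whenever $\omega_i=\omega_i'$ for $|i|\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1. Local expressions.} Put $A_\omega=D\sigma(\omega)$ and write
\[
\iota_{\sigma\omega}^{-1}F_\tau\iota_\omega(v,\vartheta)=\bigl(A_\omega v+P_{\omega,\tau}(v,\vartheta),\ \vartheta-\rho(\omega)+Q_{\omega,\tau}(v,\vartheta)\bigr).
\]
For $F_*$ in place of $F_\tau$, both remainders are independent of $\vartheta$ and vanish to second order at $v=0$. For $Q$ this is the identity $\sigma^*\lambda-\lambda=\D\rho$. By \eqref{eq:F1}, on $|v|\le\eta$ with $\eta$ small,
\[
|P|+|Q|\le C_1(\eta^2+\eps),\qquad |DP|+|DQ|\le C_1(\eta+\eps),
\]
where $D$ denotes the derivative in $(v,\vartheta)$.

For sequences indexed by $\Z$, set $\|\mathbf v\|=\sup_i\nu^{|i|}|v_i|$. Write $A_i=A_{\sigma^i\omega}$. By hyperbolicity, if $\|\mathbf p\|<\infty$, the equation $v_{i+1}-A_iv_i=p_i$ has exactly one solution of finite norm, namely
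\[
(\mathcal G\mathbf p)_i=\sum_{j<i}D\sigma^{i-j-1}\pi^sp_j-\sum_{j\ge i}D\sigma^{i-j-1}\pi^up_j .
\]
Here the derivatives and the stable and unstable projections are taken at $\sigma^{j+1}\omega$. The kernel of $\mathcal G$ is $O(\nu^{2|i-j|})$. After increasing $C_1$, the operator $\mathcal G$ therefore has norm at most $C_1$, both for $\|\cdot\|$ and for the supremum norm.

Take $\eta=2C_1^2\eps$. On $|v|\le\eta$, the quantities $P,Q,DP,DQ$ are then $O(\eps)$. Furthermore,
\begin{equation}\label{eq:Q}
\partial_\vartheta Q=\eps\cos2\pi(\vartheta-c(\omega))+O(\eps^2),\qquad \partial_\tau Q=1+O(\eps),\qquad\partial_\tau P=O(\eps).
\end{equation}
The last two estimates follow from \eqref{eq:F1}. For the first, evaluate \eqref{eq:F2} on $\partial_\theta$. In the target chart,
\[
F_\tau^*\beta(\partial_\theta)=1+\partial_\vartheta Q+O(\eps)\,\partial_\vartheta P=1+\partial_\vartheta Q+O(\eps^2),
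\]
while $\theta-c(z)=\vartheta-c(\omega)+O(\eps)$ in the source chart.

\emph{Step 2. A contraction.} Fix $\omega$, $\tau$ and $\vartheta_0$, and let $P_i,Q_i$ be the remainders at $\sigma^i\omega$. We look for solutions of
\begin{equation}\label{eq:orbit}
v_{i+1}=A_iv_i+P_i(v_i,\vartheta_i),\qquad \vartheta_{i+1}=\vartheta_i-\rho(\sigma^i\omega)+Q_i(v_i,\vartheta_i)
\end{equation}
with $\mathbf v$ in $\mathcal X=\{\mathbf v:|v_i|\le\eta\text{ for all }i\}$. This set is complete for $\|\cdot\|$. Given $\mathbf v\in\mathcal X$, the second equation determines $\vartheta_i$ for all $i\in\Z$, because $|\partial_\vartheta Q|<1$. Define
\[
\mathcal T\mathbf v=\mathcal G\bigl((P_i(v_i,\vartheta_i))_i\bigr).
\]
The entries of $\mathcal T\mathbf v$ are bounded by $C_1^2(\eta^2+\eps)\le\eta$, so $\mathcal T$ maps $\mathcal X$ into itself.

Let $(\mathbf v',\boldsymbol\vartheta')$, with $\mathbf v'\in\mathcal X$, satisfy the second equation up to errors $\mathbf e=(e_i)$. Denote differences by $\Delta$. Then
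\[
\bigl|\Delta\vartheta_{i+1}-\Delta\vartheta_i\bigr|\le C\eps\bigl(|\Delta\vartheta_i|+|\Delta v_i|\bigr)+|e_i| .
\]
Iterate this forward and backward from $i=0$. Since $\nu(1+C\eps)\le\sqrt\nu$ for small $\eps$, we obtain
\begin{equation}\label{eq:theta}
\|\Delta\boldsymbol\vartheta\|\le C\bigl(|\Delta\vartheta_0|+\eps\|\Delta\mathbf v\|+\|\mathbf e\|\bigr).
\end{equation}
Also $\|(\Delta P_i)_i\|\le C\eps(\|\Delta\mathbf v\|+\|\Delta\boldsymbol\vartheta\|)$. Hence $\mathcal T$ has Lipschitz constant $O(\eps)$, and \eqref{eq:orbit} has a unique solution with $\mathbf v\in\mathcal X$ and the given $\vartheta_0$.

If $(\mathbf v',\boldsymbol\vartheta')$ satisfies both equations up to errors $\mathbf e$, the same inequalities compare it with this solution:
\begin{equation}\label{eq:stability}
\|\Delta\mathbf v\|\le C\bigl(\eps|\Delta\vartheta_0|+\|\mathbf e\|\bigr).
\end{equation}

\emph{Step 3. The leaves.} Put $\gamma_{\omega,\tau}(\vartheta_0)=v_0$. Uniqueness gives the periodicity of $\gamma_{\omega,\tau}$ and the invariance of the leaves.

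By \eqref{eq:theta} and \eqref{eq:stability}, difference quotients of the solution with respect to $\vartheta_0$ are bounded in $\|\cdot\|$. Any coordinatewise limit of them solves the linearization of \eqref{eq:orbit}, has $\vartheta_0$-component $1$, and has finite norm. The estimates of Step 2 apply to the linearized system and show that such a solution is unique. Thus $\gamma_{\omega,\tau}$ is differentiable. The same compactness and uniqueness argument shows that its derivative is continuous, and \eqref{eq:stability} gives $\gamma_{\omega,\tau}'=O(\eps)$.

The local expressions in Step 1 are uniformly Lipschitz in $(\omega,\tau)$. So the solution for $(\omega',\tau')$ satisfies the equations for $(\omega,\tau)$ up to errors
\[
e_i=O\bigl(|\sigma^i\omega-\sigma^i\omega'|+|\tau-\tau'|\bigr).
\]
If $\omega$ and $\omega'$ agree for $|i|\le k$, then \eqref{eq:holder} gives $\|\mathbf e\|\le C(\nu^k+|\tau-\tau'|)$. By \eqref{eq:stability}, the same bound holds for $|\gamma_{\omega,\tau}-\gamma_{\omega',\tau'}|$. Finally,
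\[
g_{\omega,\tau}(\vartheta)=\vartheta-\rho(\omega)+Q_{\omega,\tau}(\gamma_{\omega,\tau}(\vartheta),\vartheta).
\]
Assertions (i)--(iii) follow from these bounds, from \eqref{eq:Q}, and from $\partial_vQ=O(\eps)$.
\end{proof}

\subsection{The drift estimate}

Write $G^n_{\omega,\tau}=g_{\sigma^{n-1}\omega,\tau}\circ\dots\circ g_{\omega,\tau}$.

\begin{proposition}[Absence of locking]\label{prop:drift}
Let $\eps$ be sufficiently small in terms of $L$. For every $(\eps,L)$-family and every $0<\tau\le\eps^2$, there is a periodic point $\omega\in\Lambda$, of least period $n$, such that
\[
\rot G^n_{\omega,\tau}>\rot G^n_{\omega,0}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Normalization.} Replace $g_{\omega,\tau}$ by $x\mapsto g_{\omega,\tau}(x-u(\omega))+u(\sigma\omega)$, keeping the same notation. This does not change translation numbers over periodic points. Lemma~\ref{lem:leaves} and \eqref{eq:u}--\eqref{eq:c} give the following, for every parameter $t\in[0,\eps^2]$ and every $k\ge0$:
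\begin{align}
&|g_{\omega,t}'(x)-1-\eps\cos2\pi(x-\omega_0/4)|\le\eps/10,\label{eq:a}\\
&g_{\omega,\tau}\ge g_{\omega,0}+\tau/2,\label{eq:b}\\
&|g_{\omega,t}-g_{\omega',t}|\le C\nu^k\quad\text{if }\omega_i=\omega'_i\text{ for }|i|\le k,\label{eq:c1}\\
&|g_{\omega,t}-g_{\omega',t}|\le C\eps\quad\text{if }\omega_i=\omega'_i\text{ for }i\le0.\label{eq:c2}
\end{align}
In \eqref{eq:a} we used $2\pi/100<1/10$. In particular, the maps $g_{\omega,t}$ and their inverses are $(1+2\eps)$-Lipschitz.

\emph{Step 2. Choosing one symbol.} Let $D\in\R$, and let $Y$ be an interval of length $1/12$. We claim that there is a symbol $j$ such that
\begin{equation}\label{eq:choice}
g_{\omega,0}(y+D)\ge g_{\omega,0}(y)+D\qquad\text{for all }y\in Y\text{ and all $\omega$ with }\omega_0=j .
\end{equation}
The inequality is unchanged when an integer is added to $D$, so assume $|D|\le1/2$. Integrating \eqref{eq:a} gives
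\[
g_{\omega,0}(y+D)-g_{\omega,0}(y)-D\ \ge\ \frac\eps\pi\sin(\pi D)\cos2\pi\Bigl(y+\frac D2-\frac j4\Bigr)-\frac{\eps|D|}{10}.
\]
We can choose $j$ so that, for all $y\in Y$, the number $y+D/2-j/4$ is within $\frac18+\frac1{24}=\frac16$ of $\Z$ if $D\ge0$, and within $\frac16$ of $\Z+\frac12$ if $D<0$. The cosine then has the sign of $D$ and absolute value at least $1/2$. Since $|\sin\pi D|\ge2|D|$, the right side is at least $\eps|D|(\frac1\pi-\frac1{10})\ge0$.

\emph{Step 3. Linear drift.} We choose symbols $j_0,j_1,\dots$ inductively. Let $Z_n$ be the set of $\omega$ with $\omega_i=0$ for $i<0$ and $\omega_i=j_i$ for $0\le i<n$. The inductive statement is
\begin{equation}\label{eq:drift}
G^n_{\omega,\tau}(0)\ge G^n_{\omega,0}(0)+n\tau/2\qquad\text{for all }\omega\in Z_n .
\end{equation}
It is trivial for $n=0$.

Let $\omega,\omega'\in Z_n$ and $0\le k<n$. The sequences $\sigma^{n-1-k}\omega$ and $\sigma^{n-1-k}\omega'$ agree at all indices $i\le k$. By \eqref{eq:c1} and \eqref{eq:c2}, their fiber maps differ by at most $C\min\{\eps,\nu^k\}\le C\sqrt\eps\,\nu^{k/2}$. Hence, for small $\eps$ and all $n$,
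\[
|G^n_{\omega,0}(0)-G^n_{\omega',0}(0)|\le C\sqrt\eps\sum_{k\ge0}\bigl((1+2\eps)\sqrt\nu\bigr)^k\le\frac1{12}.
\]
All the points $y_\omega=G^n_{\omega,0}(0)$, $\omega\in Z_n$, thus lie in one interval $Y$ of length $1/12$. Let $j_n$ be the symbol given by Step 2 for this $Y$ and $D=n\tau/2$. For $\omega\in Z_{n+1}$, monotonicity, \eqref{eq:b} and \eqref{eq:choice} yield
\[
G^{n+1}_{\omega,\tau}(0)\ \ge\ g_{\sigma^n\omega,0}(y_\omega+D)+\frac\tau2\ \ge\ G^{n+1}_{\omega,0}(0)+D+\frac\tau2 .
\]
This completes the induction.

\emph{Step 4. Closing the itinerary.} Take $\omega^*\in Z_n$, and let $\omega$ be the $n$-periodic sequence with the same symbols at the indices $0,\dots,n-1$. Fix $t\in\{0,\tau\}$. Put $x_i^*=G^i_{\omega^*,t}(0)$, and let $(x_i)$ be the orbit over $\omega$, with parameter $t$, that agrees with $(x_i^*)$ at $i=\lfloor n/2\rfloor$.

By \eqref{eq:c1}, the fiber maps at step $i$ differ by at most $C\nu^{\min\{i,n-1-i\}}$. Iterating forward and backward from the midpoint gives
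\[
|x_n-x_n^*|+|x_0-x_0^*|\le C\sum_{k\ge0}\bigl((1+2\eps)\nu\bigr)^k\le C .
\]
Since $|x_n-x_0-\rot G^n_{\omega,t}|<1$, it follows that $|\rot G^n_{\omega,t}-G^n_{\omega^*,t}(0)|\le C$, with $C$ independent of $n$. By \eqref{eq:drift},
\[
\rot G^n_{\omega,\tau}-\rot G^n_{\omega,0}\ge n\tau/2-2C,
\]
which is positive for large $n$. Replacing $n$ by the least period of $\omega$ divides both translation numbers by the same positive integer.
\end{proof}

\section{A contact-open set and its Diophantine circles}\label{sec:open}

\subsection{Renormalization near a horseshoe}

\begin{proposition}\label{prop:key}
Let $X$ be a smooth contact vector field with flow $\varphi^s$, and let $\Omega$ be the open invariant set where $X\notin\xi$. Suppose that $\Omega$ contains a hyperbolic closed orbit and a transverse homoclinic orbit to it. Then there are a compact set $K\subset\Omega$ and smooth contact flows $h^\eps$, $\psi^\tau$ supported in $K$ with the following property.

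Let $\eps>0$ be sufficiently small, and let $f\in\Cont^\infty(M,\xi)$ be sufficiently $C^1$-close to $h^\eps\varphi^1$ on $K$. Then, for arbitrarily small $\tau>0$, the map $\psi^\tau f$ has a Diophantine circle of period one contained in $K$.
\end{proposition}
\begin{proof}
\emph{Step 1. The flow box and the two perturbations.} On $\Omega$, let $\alpha$ be the contact form for $\xi$ with $\alpha(X)=1$. Its Reeb field is $X$. Take $\Sigma\subset\Omega$, $\Lambda$, $\sigma$ and $\rho$ from Theorem~\ref{thm:horseshoe}, and identify $\Sigma$ with a ball in $\R^{2d}$. Set
\[
\Psi(z,\theta)=\varphi^\theta(z),\qquad \lambda=\alpha|_\Sigma .
\]
The center of $\Sigma$ is not periodic, so we may take $\Sigma$ so small that $\Psi$ embeds $\Sigma\times[-10,10]$. Then $\rho>20$.

Choose a closed ball $\Sigma'\subset\interior\Sigma$ whose interior contains $\Lambda$. Choose a neighborhood $V$ of $\Lambda$ such that $\rho$ and $\sigma$ are smooth near $\overline V$ and $\overline V\cup\sigma(\overline V)\subset\interior\Sigma'$. In the notation of Section~\ref{sec:skew},
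\[
\Psi^*\alpha=\beta,\qquad \Psi T=\varphi^1\Psi,\qquad \Psi F_*=\Psi .
\]
It follows that $F_*^*\beta=\beta$, that is, $\sigma^*\lambda-\lambda=\D\rho$. So Section~\ref{sec:skew} applies and provides the function $c$. Put
\[
\mathcal R=\bigl(\Sigma'\times[-2,2]\bigr)\cup\{(z,\theta):z\in\overline V,\ -2\le\theta\le\rho(z)+1\}.
\]
Let $K\subset\Omega$ be a compact neighborhood of $\Psi(\mathcal R)\cup\Psi(\Sigma\times[-10,10])$.

Choose $\chi\in C_c^\infty(\interior\Sigma)$ equal to one near $\Sigma'$, and $\zeta\in C_c^\infty((3,5))$ with $\sum_{k\in\Z}\zeta(\theta+k)=1$. Put
\[
w(z,\theta)=\frac1{2\pi}\sin2\pi(\theta-c(z)).
\]
Let $h^\eps$ and $\psi^\tau$ be the contact flows of the Hamiltonians $\chi\zeta w$ and $\chi\zeta$, respectively. These are defined in the flow box $\Psi(\Sigma\times[-10,10])$ and extended by zero.

\emph{Step 2. The renormalized map.} Let $f$ be a smooth diffeomorphism that is $C^1$-close to $\varphi^1$ on $K$, and write $\tilde f=\Psi^{-1}f\Psi$ in the flow box. Fix a smooth function $\mu:\R\to[0,1]$ that vanishes for $\theta\le1/4$ and equals one for $\theta\ge1/2$. For $z\in\Sigma'$ and $-1/2<\theta<1$, define
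\[
E_f(z,\theta)=\Psi\bigl((1-\mu(\theta))\,(z,\theta)+\mu(\theta)\,\tilde f(z,\theta-1)\bigr).
\]
The relation $E_fT=fE_f$ holds for $-1/2<\theta<0$. It therefore extends $E_f$ uniquely to a smooth map $\Sigma'\times\R\to M$. We have $E_{\varphi^1}=\Psi$, and $E_f|_{\mathcal R}$ depends continuously on $f|_K$ in the $C^1$ topology. In particular, $E_f$ embeds $\Sigma'\times[-2,2]$.

For $z\in\overline V$ and $|\theta-\rho(z)|\le1$, the point $E_f(z,\theta)$ is close to $\Psi(F_*(z,\theta))$. We may thus define
\[
F_f(z,\theta)=\bigl(E_f|_{\Sigma'\times[-2,2]}\bigr)^{-1}\bigl(E_f(z,\theta)\bigr).
\]
If $y$ and $Ty$ both lie in this domain, then $E_f(TF_fy)=fE_f(y)=E_f(F_fTy)$. Injectivity gives $TF_fy=F_fTy$. So $F_f$ extends smoothly to $\overline V\times\R$, with
\begin{equation}\label{eq:renorm}
F_fT=TF_f,\qquad E_fF_f=E_f,\qquad E_fT=fE_f .
\end{equation}
Moreover, $F_{\varphi^1}=F_*$. The map $(y,\tau)\mapsto F_{\psi^\tau f}(y)$ is built from finitely many compositions and inversions on compact sets. Hence it depends continuously on $f|_K$, with the $C^1$ topology on both sides.

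\emph{Step 3. First variation.} Consider $f_{\eps,\tau}=\psi^\tau h^\eps\varphi^1$, with associated maps $E_{\eps,\tau}$ and $F_{\eps,\tau}$. These are smooth in all variables. The two perturbations are supported in $3<\theta<5$, so $E_{\eps,\tau}=\Psi$ on $\Sigma'\times[-2,2]$. For $|\theta-\rho(z)|\le1$ and $m=\lfloor\theta\rfloor$, this gives
\[
\Psi\bigl(F_{\eps,\tau}(z,\theta)\bigr)=E_{\eps,\tau}(z,\theta)=f_{\eps,\tau}^m\bigl(\Psi(z,\theta-m)\bigr).
\]
Differentiate at $\eps=\tau=0$. In the coordinates $\Psi$, the derivative of $\varphi^1$ is the identity. So the variation is the sum of the perturbing vector field over the points $(z,\theta-m+j)$, $1\le j\le m$.

Since $\rho$ is the first return time to $\Sigma$, these points meet the support only when their second coordinate lies in $(3,5)$. A contact vector field depends linearly on its Hamiltonian, and the translates of $\zeta$ sum to one. The two sums are therefore the contact vector fields of $w$ and of $1$ with respect to $\beta$. Thus, at $\eps=\tau=0$,
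\[
\partial_\eps F_{\eps,\tau}=DF_*\,X_w,\qquad \partial_\tau F_{\eps,\tau}=DF_*\,\partial_\theta=\partial_\theta,\qquad
\partial_\eps F_{\eps,\tau}^*\beta=\mathcal L_{X_w}\beta=\cos2\pi(\theta-c(z))\,\beta .
\]
By Taylor's formula, there is $L$ such that $(F_{\eps,\tau})_{0\le\tau\le\eps^2}$ is an $(\eps,L)$-family for all small $\eps$.

The inequalities in Definition~\ref{def:family} are strict. By Step 2, $(F_{\psi^\tau f})_{0\le\tau\le\eps^2}$ is therefore also an $(\eps,L)$-family whenever $f$ is close enough to $h^\eps\varphi^1$ in $C^1(K)$. Fix such an $f\in\Cont^\infty(M,\xi)$, at distance less than $\eps$.

\emph{Step 4. Selecting the parameter.} Let $0<\tau_0\le\eps^2$. Proposition~\ref{prop:drift} gives a periodic point $\omega$, of least period $n$, for which the continuous function $\tau\mapsto\rot G^n_{\omega,\tau}$ is nonconstant on $[0,\tau_0]$. Its values are negative because $\rho>20$. Choose $\tau\in(0,\tau_0)$ such that $1/\rot G$ is Diophantine, where $G=G^n_{\omega,\tau}$. Write
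\[
E=E_{\psi^\tau f},\qquad F=F_{\psi^\tau f},\qquad \mathcal L=\bigcup_{i=0}^{n-1}\ell_{\sigma^i\omega,\tau}.
\]
These $n$ leaves are disjoint. Indeed, the forward $F$-orbit of a point on a leaf determines the symbols of nonnegative index, and these determine a periodic sequence.

Hence $\mathcal L/F\cong\R/G$ is a $C^1$ circle, on which $T$ acts. Since $G^j(x)=x+j\rot G+O(1)$, the point $x+k$ lies $k/|\rot G|+O(1)$ fundamental domains of $G$ away from $x$. So $T$ acts with rotation number $1/|\rot G|$ modulo one. By \eqref{eq:renorm}, $E$ induces a map from $\mathcal L/F$ onto $\Gamma=E(\mathcal L)$ that intertwines $T$ with $\psi^\tau f$.

\emph{Step 5. The circle is embedded and smooth.} On $\mathcal L$, the map $F$ lowers $\theta$ by $\rho(z)+O(\eps)$. Every $F$-orbit in $\mathcal L$ therefore has a last point with $\theta\ge-1$, and this point satisfies $\theta\le\rho(z)-1/2$. Call such points \emph{reduced}. They lie in $\mathcal R$, where $E$ is $C^1$-close to $\Psi$. The leaves are $C^1$-close to vertical lines over $\Lambda$. Thus the induced map is an immersion transverse to $\xi$, and $\Gamma\subset K$ is close to $\Psi(\Lambda\times\R)$.

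Suppose $E(y)=E(y')$ with $y,y'\in\mathcal L$. After applying a power of $T$ to both points, we may assume $y\in\Sigma'\times[0,1]$. We may also replace $y'$ by the reduced point of its $F$-orbit. By the first return property, the compact sets
\[
\Psi(\Sigma\times[0,1])\qquad\text{and}\qquad\Psi\bigl(\{z\in\overline V,\ 2\le\theta\le\rho(z)-\tfrac12\}\bigr)
\]
are disjoint. For small $\eps$ this forces $y'\in\Sigma'\times[-2,2]$, where $E$ is injective. So $y=y'$, and $\Gamma$ is embedded.

The set $\Psi(\Lambda\times\R)$ is hyperbolic for the flow. The bundle $\xi$ is an invariant complement to $X$, and the flow preserves its symplectic form $\D\alpha$. This set is therefore $\xi$-hyperbolic for $\varphi^1$. For small $\eps$, the cone criterion makes $\Gamma$ $\xi$-hyperbolic for $\psi^\tau f$. By Lemma~\ref{lem:smooth}, $\Gamma$ is smooth, so it is a Diophantine circle.
\end{proof}

\subsection{The open set and its closure}

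\begin{definition}\label{def:U}
Let $\U$ be the union of all open subsets of $\Cont^1(M,\xi)$ in which every smooth map is a $C^\infty$-limit of elements of $\mathcal D$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
(a) Let $X$ generate the flow. For $t\ne0$, apply Proposition~\ref{prop:key} to $tX$. Since $\psi^\tau f\to f$ in $C^\infty$ as $\tau\to0$, we obtain $h^\eps\varphi^t\in\U$ for all small $\eps>0$. These maps converge to $\varphi^t$ in $C^\infty$. The case $t=0$ follows by taking a limit. An Anosov Reeb flow preserves a volume form, so it has transverse homoclinic orbits.

(b) Let $q\ge1$ be minimal such that $f_0^q$ is the identity on some nonempty open set. The fixed sets of $f_0,\dots,f_0^{q-1}$ are closed and nowhere dense. So there is a Darboux ball $B$ with $f_0^q|_B=\id$ such that $f=f_0$ satisfies
\begin{equation}\label{eq:tower}
f^i(\overline B)\cap\overline B=\varnothing\qquad(0<i<q).
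\end{equation}
This condition is open in $f$. It implies $(hf)^q=hf^q$ on $B$ for every $h$ supported in $B$.

Let $X$ be given by Lemma~\ref{lem:ball} in $B$, with flow $\varphi^s$. Apply Proposition~\ref{prop:key} to $tX$ for some $t>0$. The resulting set $K$ lies in $B$. The $q$th iterate of $h^\eps\varphi^tf_0$ equals $h^\eps\varphi^t$ on $B$. Let $f$ be smooth and $C^1$-close to $h^\eps\varphi^tf_0$. Then $\psi^\tau f^q$ has a Diophantine circle of period one in $K$, for arbitrarily small $\tau$. By \eqref{eq:tower}, this is a Diophantine circle of period $q$ for $\psi^\tau f$. Hence $h^\eps\varphi^tf_0\in\U$. Now let $\eps\to0$ and then $t\to0$.

(c) On a closed contact $3$-manifold, the contact forms whose Reeb flows have positive topological entropy are $C^\infty$-dense \cite[Theorem 1.5]{CDHR}. By Katok's theorem in its version for flows \cite{Kat,LS}, a smooth nonsingular flow with positive entropy on a closed $3$-manifold has a hyperbolic closed orbit with a transverse homoclinic orbit. Thus (c) follows from (a).

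The last assertion follows from (b) and Lemma~\ref{lem:closing}, since the components of $\Cont^\infty(M,\xi)$ are open.
\end{proof}

\section{Fast growth of periodic orbits}\label{sec:periodic}

\begin{proposition}[Splitting a Diophantine circle]\label{prop:split}
Let $f\in\mathcal D$, let $(m_n)$ be a sequence of positive integers, and let $N\ge1$. In every $C^\infty$-neighborhood of $f$ there is a contactomorphism $\tilde f$ such that, for some $n\ge N$:
\begin{enumerate}[(i)]
\item $\tilde f$ has at least $m_n$ hyperbolic orbits of least period $n$ of each of the unstable indices $d$ and $d+1$;
\item $\tilde f^n$ has a smooth invariant $\xi$-hyperbolic circle $\Gamma$ transverse to $\xi$, and $\tilde f^n|_\Gamma$ has at least $m_n$ fixed points with first derivative one and nonzero second derivative.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma$ be a Diophantine circle of period $q$. By the Herman--Yoccoz theorem, it has a smooth coordinate $\theta\in\T$ in which $f^q$ is a rotation by an irrational number $a$. Extend $\theta$ to standard coordinates $(x,y,\theta)$ on a tube that avoids $f^i\Gamma$ for $0<i<q$.

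Fix a cutoff $\chi(x,y)$, equal to one near the origin, with support in the tube. For a smooth function $v$ on $\T$, let $h_v^s$ be the contact flow of $\chi(x,y)v(\theta)$. By \eqref{eq:ham}, it preserves $\Gamma$ and restricts there to the flow of $v\,\partial_\theta$.

Choose a small $s$ such that $a+s=p/k$ in lowest terms, with $k\ge N$. Then $h_1^sf$ is $C^\infty$-close to $f$, and its $q$th iterate rotates $\Gamma$ by $p/k$. Put $n=qk$ and $m=m_n$, and set
\[
v(\theta)=\cos(2\pi km\theta)\bigl(1-\cos(2\pi km\theta)\bigr),\qquad \tilde f=h_v^\delta h_1^sf .
\]
The number $\delta>0$ is chosen last, so $\tilde f$ is as $C^\infty$-close to $h_1^sf$ as we wish. In particular, $\Gamma$ remains $\xi$-hyperbolic for $\tilde f^q$.

The function $v$ is $1/k$-periodic, so its flow commutes with the rotation by $p/k$. Thus $\tilde f^n|_\Gamma$ is the time-$k\delta$ map of $v\,\partial_\theta$, and every zero of $v$ has least period $n$ for $\tilde f$.

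There are $km$ zeros with $v'<0$ and $km$ zeros with $v'>0$. Each family meets $m$ distinct orbits. The multiplier along $\Gamma$ is $e^{k\delta v'}$, which proves (i). There are also $km$ zeros with $v'=0$ and $v''\ne0$. At these points $\tilde f^n|_\Gamma$ has derivative one and second derivative $k\delta v''$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Take $\U$ from Definition~\ref{def:U}. It is open, and it contains smooth maps by Theorem~\ref{thm:location}. Put $m_n=\lceil na_n\rceil$. Let $\mathcal O_N$ be the set of maps that satisfy Proposition~\ref{prop:split}(i) for some $n\ge N$. Hyperbolic orbits persist together with their least periods and indices, so $\mathcal O_N$ is $C^1$-open.

Smooth maps are dense in $\U^r$. Each of them is a $C^\infty$-limit of elements of $\mathcal D$, and hence of elements of $\mathcal O_N$ by Proposition~\ref{prop:split}. So $\mathcal O_N\cap\U^r$ is open and dense in $\U^r$. On the residual set $\bigcap_N\mathcal O_N\cap\U^r$, there are infinitely many $n$ with at least $na_n$ hyperbolic orbits of least period $n$ and of each index.
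\end{proof}

\section{Fast growth of translated points}\label{sec:translated}

Fix a reference contact form $\alpha_0$ and write $\alpha_b=e^b\alpha_0$. Every contact form for $\xi$ is $\pm\alpha_b$ for some smooth $b$, and the sign does not affect $N_n$.

\begin{lemma}[Persistence for all forms]\label{lem:degree}
Let $\tilde f$ and $n$ satisfy Proposition~\ref{prop:split}(ii), and let $s_*,N>0$. There is a $C^1$-neighborhood of $\tilde f$ on which $N_n(f;\alpha_b,s_*)\ge m_n$ for every smooth $b$ with $\|b\|_{C^3}\le N$.
\end{lemma}
\begin{proof}
Let $p$ be one of the given fixed points. In a chart around $p$, and for $(x,s)$ near $(p,0)$, define
\[
\mathcal T_{f,b}(x,s)=\bigl(f^n(x)-R_s^{\alpha_b}(x),\ \log\kappa_{f^n}(x)\bigr),
\]
where the conformal factor is that of $\alpha_b$. Its zeros are translated pairs.

\emph{Step 1. Nondegeneracy.} Write $\alpha_b|_\Gamma=\pm e^{l(\theta)}\D\theta$ and $g=\tilde f^n|_\Gamma$. Along $\Gamma$,
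\[
\log\kappa_{\tilde f^n}=\log g'+l\circ g-l .
\]
At $p$ this function vanishes and has derivative $g''(p)\ne0$. In particular, $\mathcal T_{\tilde f,b}(p,0)=0$.

Let $(\zeta,t)$ lie in the kernel of $D\mathcal T_{\tilde f,b}(p,0)$. Then $D\tilde f^n\zeta-\zeta=tR_{\alpha_b}$. Applying $\alpha_b$ gives $t=0$, because $\kappa_{\tilde f^n}(p)=1$. Since $D\tilde f^n$ is hyperbolic on $\xi_p$, it follows that $\zeta\in T_p\Gamma$. The second component and $g''(p)\ne0$ now give $\zeta=0$. So the derivative is invertible for every $b$.

\emph{Step 2. Uniformity.} This derivative depends continuously on the $1$-jet of $b$ at $p$, and on no other data of $b$. Its inverse is therefore uniformly bounded for $\|b\|_{C^3}\le N$. The maps $\mathcal T_{\tilde f,b}$ are also uniformly bounded in $C^2$ for these $b$. Hence there are $c_0,\eta_0>0$, independent of $b$, such that on every ball of radius $\eta\le\eta_0$ around $(p,0)$ the map $\mathcal T_{\tilde f,b}$ has degree $\pm1$ and boundary norm at least $c_0\eta$.

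Choose $\eta<s_*$ so small that the balls for the $m_n$ points have disjoint projections to $M$. The logarithmic conformal factor of $f^n$ for $\alpha_b$ is that for $\alpha_0$ plus $b\circ f^n-b$. Consequently $\mathcal T_{f,b}\to\mathcal T_{\tilde f,b}$ uniformly as $f\to\tilde f$ in $C^1$, and the convergence is uniform in $b$. By homotopy invariance of the degree, each ball contains a zero of $\mathcal T_{f,b}$ for all $f$ near $\tilde f$ and all these $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translated}]
Put $m_n=\lceil na_n\rceil$. Let $\mathcal E_N$ be the $C^1$-interior of the set of $f$ for which some $n\ge N$ satisfies
\[
N_n(f;\alpha_b,s_n)\ge m_n\qquad\text{for all smooth $b$ with }\|b\|_{C^3}\le N .
\]
By Proposition~\ref{prop:split} and Lemma~\ref{lem:degree}, every element of $\mathcal D$ is a $C^\infty$-limit of elements of $\mathcal E_N$. As before, $\mathcal E_N\cap\U^r$ is open and dense in $\U^r$. Each smooth $b$ satisfies $\|b\|_{C^3}\le N$ for all large $N$. So $\bigcap_N\mathcal E_N\cap\U^r$ is the required residual set.
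\end{proof}

\section{Nondegeneracy and short bars}\label{sec:bars}

\begin{lemma}\label{lem:generic}
For a fixed contact form $\alpha$, the strongly translated-nondegenerate maps form a residual subset of $\Cont^\infty(M,\xi)$.
\end{lemma}
\begin{proof}
For $1\le k<n$, consider
\[
\mathcal S_{n}(f;x,s)=\bigl(f^nx,R^\alpha_sx,\log\kappa_{f^n}(x)\bigr),\qquad
\mathcal S_{k,n}(f;x)=\bigl(f^kx,x,\log\kappa_{f^n}(x)\bigr).
\]
We restrict $\mathcal S_n$ to the open set where $x,\dots,f^{n-1}x$ are distinct, and $\mathcal S_{k,n}$ to the open set where $x,\dots,f^{k-1}x$ are distinct.

Take a point that one of these maps sends into $\Delta_M\times\{0\}$, and let $y$ be the first entry of its image. Compose $f$ on the left with the flow of a Hamiltonian $H$ supported near $y$ and away from the other points of $\{fx,\dots,f^nx\}$. The variation of the first entry is $X_H(y)$. If $X_H(y)=0$, the variation of the last entry is $R_\alpha H(y)$ for $\mathcal S_n$, and $\lfloor n/k\rfloor R_\alpha H(y)$ for $\mathcal S_{k,n}$.

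The pair $(X_H(y),R_\alpha H(y))$ can be prescribed freely through the $1$-jet of $H$. A finite-dimensional family of perturbations is therefore transverse to $\Delta_M\times\{0\}$. This holds for all nearby $f$, on a fixed compact neighborhood of the given point. By Sard's theorem, transversality on that neighborhood holds for an open dense set of nearby $f$.

Countably many such neighborhoods cover the domains. So for generic $f$, all the maps $\mathcal S_n(f;\cdot)$ and $\mathcal S_{k,n}(f;\cdot)$ are transverse to $\Delta_M\times\{0\}$. This submanifold has codimension $2d+2>\dim M$, so $\mathcal S_{k,n}(f;\cdot)$ avoids it. Thus no translated point of $f^n$ has least period less than $n$. Every translated pair then lies in the domain of $\mathcal S_n$ and is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bars}]
The set $\U\cap\Cont_0^\infty(M,\xi)$ is open in $\Cont^\infty(M,\xi)$, and it is nonempty by Theorem~\ref{thm:location}. Intersect it with the residual set of Lemma~\ref{lem:generic} and with that of Theorem~\ref{thm:translated} for $r=\infty$, $a_n=e^{n^2}$ and $s_n=1/n$. This proves the first assertion.

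For the second we use \cite[Theorem 1.4]{GH}, which states the following. Let $f\in\Cont_0^\infty$ be a strongly translated-nondegenerate map of the boundary of a Liouville domain, equipped with an analytically admissible family. Let $I$ be a bounded open interval. Suppose the number of translated pairs of $f^n$ with shift in some compact interval $J\subset I$ has infinite upper exponential growth rate. Then so does $S^I_\eps(n)$, for every $\eps>0$.

Choose $J\subset I$ with $0$ in its interior. It contains $(-1/n,1/n)$ for large $n$, so the first assertion provides the growth hypothesis.
\end{proof}

\end{document}
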